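\documentclass{amsart}

\title{Properness of the Bernoulli jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\bPi}{\mathbf{\Pi}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\theenumi}{\alph{enumi}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{introthm}{Theorem}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}{Question}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\begin{abstract}
Clemens and Coskey associated with each countable group $\Gamma$ a jump operator on Borel equivalence relations. They proved that it is proper whenever $\Gamma$ has $\Z$ or some $\Z_p^{<\omega}$ as a section, and asked for which groups it is proper. We give a necessary and sufficient condition for all $\Gamma$, in terms of the Borel rank of continuous images of closed subgroups of the infinite wreath power of $\Gamma$. We show that the condition of Clemens and Coskey is necessary unless $\Gamma$ is a torsion group that is not locally finite, and we construct a finitely generated torsion group which fails it and still has a proper jump. The jump has a Borel fixed point whenever $\Gamma$ is $p$-compact for all primes $p$, and in particular for $\bigoplus_p\Z_p$. Finally, isomorphism of $\Gamma$-trees is Borel exactly when $\Gamma$ satisfies the descending chain condition.
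\end{abstract}

\maketitle

\section{Introduction}

Our setting is the Borel reducibility hierarchy. Given equivalence relations $E$ and $F$ on standard Borel spaces, we write $E\leq_B F$ if some Borel map $f$ satisfies $x\mathrel{E}y\iff f(x)\mathrel{F}f(y)$. The jump operators of Friedman--Stanley \cite{friedman-stanley} and Louveau \cite{louveau} send each Borel equivalence relation with at least two classes to a strictly more complicated one. Clemens and Coskey \cite{cc} introduced the \emph{Bernoulli jumps}, one for each countable group, for which this may or may not be the case.

\begin{defn}
Let $\Gamma$ be a countable group and $E$ an equivalence relation on $X$. The \emph{$\Gamma$-jump} $E^{[\Gamma]}$ is the relation on $X^\Gamma$ given by
\[x\mathrel{E^{[\Gamma]}}y\iff(\exists\gamma\in\Gamma)\,(\forall\delta\in\Gamma)\;x(\gamma^{-1}\delta)\mathrel{E}y(\delta).\]
A \emph{Borel fixed point} is a Borel equivalence relation $E$ with at least two classes such that $E^{[\Gamma]}\leq_B E$. The $\Gamma$-jump is \emph{proper} if it has no Borel fixed point.
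\end{defn}

Write $\Delta(X)$ for equality on $X$. If $\Gamma$ is finite then $\Delta(\R)$ is a fixed point, so from now on $\Gamma$ is countably infinite. The iterated jumps are
\[J_0=\Delta(2),\qquad J_{\alpha+1}=J_\alpha^{[\Gamma]},\qquad J_\lambda=\Bigl(\bigoplus_{\alpha<\lambda}J_\alpha\Bigr)^{[\Gamma]}\quad\text{for limit }\lambda<\omega_1.\]
They are governed by the \emph{full $\Gamma$-tree} $T_\Gamma=\Gamma^{<\omega}$. Its automorphism group $\Aut(T_\Gamma)$, the infinite wreath power of $\Gamma$, consists of the tree automorphisms $g$ such that for each node $t$ there is $\gamma\in\Gamma$ with $g(t^\frown\delta)=g(t)^\frown(\gamma\delta)$ for all $\delta$. It is a closed subgroup of the symmetric group of $T_\Gamma$, and it contains $\Gamma^\omega$ as a closed subgroup.

\begin{defn}
A \emph{section} of a group is a quotient of a subgroup. Call a group \emph{thin} if neither $\Z$ nor $\Z_p^{<\omega}=\bigoplus_\omega\Z/p\Z$, for any prime $p$, is a section of it.
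\end{defn}

\begin{thm*}[Clemens--Coskey, \cite{cc}]
\leavevmode
\begin{enumerate}
\item If $\Gamma$ is not thin, then the $\Gamma$-jump is proper.
\item If $\Gamma$ satisfies the descending chain condition on subgroups, then $J_\omega$ is a Borel fixed point.
\item Every Borel equivalence relation induced by a Borel action of a closed subgroup of $\Aut(T_\Gamma)$ is Borel reducible to some $J_\alpha$.
\end{enumerate}
\end{thm*}

Part (a) is deduced from (c) and from theorems of Solecki \cite{solecki} and Hjorth \cite{hjorth} on abelian Polish groups. Solecki's work involves the following property.

\begin{defn}
The group $\Gamma$ is \emph{$p$-compact} if, whenever each term of a descending sequence of subgroups of $\Z_p\times\Gamma$ projects onto $\Z_p$, so does the intersection.
\end{defn}

Clemens and Coskey asked which groups have a proper jump, whether the jump is improper when $\Gamma$ is $p$-compact for all $p$, and what happens for $\bigoplus_p\Z_p$ \cite[\S6]{cc}. Later work has compared the jumps of different groups \cite{shani,shani-wreath} and found lower bounds for particular jumps \cite{allison-panagiotopoulos,allison-shani}. To our knowledge, (a) and (b) have remained the only results on properness. Our first theorem is a criterion that applies to every group.

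\begin{introthm}\label{thm:criterion}
The following are equivalent.
\begin{enumerate}
\item The $\Gamma$-jump is proper.
\item For every $\alpha<\omega_1$ there are a closed subgroup $H\leq\Aut(T_\Gamma)$ and a continuous homomorphism $\pi\colon H\to S_\infty$ whose image is not $\bPi^0_\alpha$.
\item No single $J_\alpha$ lies above all Borel orbit equivalence relations of $\Aut(T_\Gamma)$.
\end{enumerate}
\end{introthm}

The new content is that the failure of (b), which concerns only subgroups of $S_\infty$, produces a fixed point. For most groups we can decide the matter algebraically.

\begin{introthm}\label{thm:thin}
Suppose that $\Gamma$ is locally finite or has an element of infinite order. Then the $\Gamma$-jump is proper if and only if $\Gamma$ is not thin.
\end{introthm}

This covers all linear groups and all elementary amenable groups, since torsion groups of these kinds are locally finite. It follows from the result of Clemens and Coskey together with the next theorem, which also answers their second and third questions.

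\begin{introthm}\label{thm:improper}
Suppose that $\Gamma$ is $p$-compact for all primes $p$, or that $\Gamma$ is locally finite and thin. Then every Borel orbit equivalence relation of $\Aut(T_\Gamma)$ is Borel reducible to $J_{\omega\cdot3}$, and $J_{\omega\cdot3}$ is a Borel fixed point.
\end{introthm}

It is tempting to conjecture that Theorem~\ref{thm:thin} holds for all groups. We disprove this by weakening the sufficient condition for properness.

\begin{introthm}\label{thm:proper}
Suppose that some $L\leq\Gamma$ admits homomorphisms $q_i\colon L\to S_i$, for $i\in\omega$, onto nontrivial groups, such that
\begin{enumerate}
\item $(q_i)_{i<n}$ maps $L$ onto $\prod_{i<n}S_i$ for every $n$, and
\item $\bigcap_{j\neq i}\ker q_j\leq\ker q_i$ for every $i$.
\end{enumerate}
Then the $\Gamma$-jump is proper.
\end{introthm}

The prime quotients of the ring $\Z$ satisfy (a) and (b). So do those of the ring $\F_p[t]$, whose additive group is $\Z_p^{<\omega}$. Thus Theorem~\ref{thm:proper} applies to every group which is not thin. It applies to other groups as well.

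\begin{introthm}\label{thm:monster}
There is a two-generated thin group whose jump is proper.
\end{introthm}

For torsion groups that are not locally finite, we do not have a characterization phrased in terms of the subgroups of $\Gamma$ alone. For these groups Theorem~\ref{thm:criterion} is the only exact criterion we obtain.

Solecki \cite{solecki} showed that if $\Gamma$ is $p$-compact for all $p$, then all orbit equivalence relations of $\Gamma^\omega$ are Borel. In the abelian case Ding--Gao \cite{ding-gao} and Allison--Shani \cite{allison-shani} found explicit bounds on their complexity. Theorem~\ref{thm:improper} cannot be proved along these lines, because the corresponding statement for $\Aut(T_\Gamma)$ is false. Let $\cong^\Gamma$ denote isomorphism of $\Gamma$-trees, a universal orbit equivalence relation of $\Aut(T_\Gamma)$ \cite[\S\S4--5]{cc}.

\begin{introthm}\label{thm:trees}
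The relation $\cong^\Gamma$ is Borel if and only if $\Gamma$ satisfies the descending chain condition.
\end{introthm}

The backward implication answers another question of \cite[\S6]{cc}. Moreover, for $\Gamma=\bigoplus_p\Z_p$ the group $\Aut(T_\Gamma)$ has a non-Borel orbit equivalence relation, although its Borel ones are bounded. Hjorth \cite{hjorth} showed that abelian Polish groups never behave this way, and \cite{cc} left open whether $\Aut(T_\Gamma)$ can.

The paper is arranged as follows. Section~2 introduces coherent chains of partial automorphisms, and Section~3 shows that a bound on such chains yields a fixed point. Section~4 proves Theorems~\ref{thm:thin} and~\ref{thm:improper}, and Section~5 proves Theorems~\ref{thm:criterion} and~\ref{thm:proper}. The group of Theorem~\ref{thm:monster} is constructed in Section~6, and Section~7 treats $\Gamma$-trees.

\section{Partial automorphisms of the full $\Gamma$-tree}

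From here on $G$ denotes $\Aut(T_\Gamma)$. We first collect some properties of the iterated jumps, all implicit in \cite{cc}.

\begin{lem}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Each $J_\alpha$ is a Borel orbit equivalence relation of $G$.
\item If $\lambda$ is a limit, and each $E_n$ is reducible to some $J_\alpha$ with $\alpha<\lambda$, then $\prod_nE_n\leq_BJ_\lambda$.
\item If $E$ is a Borel fixed point, then $J_\alpha\leq_BE$ for all $\alpha<\omega_1$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (a) follows by induction from $G\cong G^\Gamma\rtimes\Gamma$. For (b), the $J_\alpha$ increase, so we may take $E_n\leq_BJ_{\alpha_n}$ with distinct $\alpha_n<\lambda$. Enumerate $\Gamma=\{\gamma_n:n\in\omega\}$ and place the $n$th coordinate at $\gamma_n$, in the summand $J_{\alpha_n}$. Only the trivial shift can match two such configurations. Part (c) follows by induction, using $E^\omega\leq_BE^{[\Gamma]}$ \cite[Proposition~2.2]{cc} at limit stages.
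\end{proof}

\begin{defn}
A \emph{domain} is a subtree of $T_\Gamma$ obtained from the root in finitely many steps, each of which adjoins all children of one terminal node. We write $G_D$ for the pointwise stabilizer of a domain $D$. A \emph{partial automorphism} is a map $g\restriction D$ with $g\in G$ and $D$ a domain.
\end{defn}

There are countably many domains and partial automorphisms. The union of two domains is a domain, and the groups $G_D$ form a neighborhood basis of the identity. The letters $D$ and $F$ will denote domains, and all restrictions are to domains.

\begin{defn}
Let $P$ be a set of partial automorphisms. We say that $f$ \emph{extends over $F$ in $P$} if $f$ has an extension in $P$ with domain $F$. The \emph{derivative} $P'$ is the set of $f$ which have extensions in $P$ with any prescribed domain containing $\dom f$, and also with any prescribed range containing $\ran f$. Put $P^{(0)}=P$ and $P^{(\xi)}=\bigcap_{\eta<\xi}(P^{(\eta)})'$.

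We call $P$ a \emph{system} if it contains every $\id_D$ and is closed under restriction, inversion, and composition of composable maps. In that case we put
\[\Aut(P)=\{g\in G:g\restriction D\in P\text{ for all }D\}.\]
\end{defn}

The derivative is monotone, and $P\mapsto P^{(\xi)}$ is Borel. If $P$ is a system, then so is each $P^{(\xi)}$, and $\Aut(P)$ is a closed subgroup whose restrictions lie in every $P^{(\xi)}$. If moreover $P\subseteq P'$, the back-and-forth argument shows that each member of $P$ extends to an element of $\Aut(P)$.

The next definition asks that the maps in a system respect the system itself. It is suggested by the use of equality patterns in \cite[\S3]{cc}, and resembles Weisfeiler--Leman refinement for finite graphs.

\begin{defn}
A partial automorphism $f$ \emph{preserves} a system $Q$ if, for every partial automorphism $k$ and every $F\supseteq\dom k$ with $F\cup\ran k\subseteq\dom f$,
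\[k\text{ extends over }F\text{ in }Q\iff fkf^{-1}\text{ extends over }f(F)\text{ in }Q.\]
A \emph{chain} is a family of systems $(Q_i)_{i\in\ell}$, indexed by a linear order, such that $Q_j\subseteq Q_i'$ whenever $i<j$. It is \emph{coherent} if every member of every $Q_i$ preserves every $Q_j$.

A countable ordinal $\beta$ is a \emph{bound} for $\Gamma$ if, for every coherent chain $(Q_\eta)_{\eta\leq\beta}$, each member of $Q_\beta$ extends to an element of $\Aut(Q_0)$.
\end{defn}

\section{Reducing actions of $\Aut(T_\Gamma)$ to a single iterate}

The aim of this section is the following result.

\begin{thm}\label{thm:bound}
If $\beta$ is a bound for $\Gamma$, then every Borel orbit equivalence relation of $G$ is reducible to $J_{\omega\cdot(\beta+1)}$.
\end{thm}

Fix a Borel action of $G$ on $X$, with orbit equivalence relation $E$ and stabilizers $G_x$. We use a form of the Scott analysis, as in \cite{hkl} and \cite[\S5]{cc}.

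A \emph{separating family} is a countable family $\mathcal B$ of Borel subsets of $X$ which separates points, is closed under translation by $G$, and has each member invariant under some $G_D$. Such families exist. Indeed, we may assume that the action is continuous \cite[5.2.1]{becker-kechris}, and take all translates of the sets $G_D\cdot W$ with $W$ basic open.

Given $\mathcal B$, put $g\restriction D$ into $P_0(x,y)$ if
\[x\in B\iff y\in gB\qquad\text{for every $G_D$-invariant }B\in\mathcal B.\]
This depends only on $g\restriction D$. Let $P_\eta(x,y)=P_0(x,y)^{(\eta)}$, which is a Borel function of $(x,y)$. By induction on $\eta$, the set $P_\eta(x,y)$ is closed under restriction, and
\[g\restriction D\in P_\eta(x,gx),\quad P_\eta(x,y)^{-1}=P_\eta(y,x),\quad P_\eta(y,z)\circ P_\eta(x,y)\subseteq P_\eta(x,z).\]
Hence $P_\eta(gx,hy)=hP_\eta(x,y)g^{-1}$, and $(P_\eta(x,x))_\eta$ is a chain. Since $\mathcal B$ separates points, $gx=y$ whenever all restrictions of $g$ lie in $P_0(x,y)$.

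\begin{lem}\label{lem:scott}
Suppose that for every $x$, each member of $P_\beta(x,x)$ extends to an element of $G_x$. Then $E\leq_BJ_{\omega\cdot(\beta+1)}$.
\end{lem}

\begin{proof}
Let $e$ be the identity map on the root. We first show that $e\in P_{\beta+1}(x,y)$ implies $x\mathrel{E}y$. Let $f\in P_\beta(x,y)$ have domain $D$, and let $F\supseteq D$. There is $k\in P_\beta(x,y)$ with domain $F$. The map $f\circ(k\restriction D)^{-1}$ lies in $P_\beta(y,y)$, so it extends to some $g\in G_y$. Then $gk\in P_\beta(x,y)$ extends $f$ over $F$. Ranges are handled symmetrically. A back-and-forth construction now gives an element of $G$ sending $x$ to $y$.

Let $R_0=\Delta(2^\omega)$, which is reducible to $J_1$, and let $R_\eta=J_{\omega\cdot\eta}$ for $\eta>0$. It suffices to construct, for all $\eta$ and $D$, a Borel map $\varphi=\varphi_{\eta,D}$ on $X$ such that
\[y\in G_Dx\;\Longrightarrow\;\varphi(x)\mathrel{R_\eta}\varphi(y)\;\Longrightarrow\;\id_D\in P_\eta(x,y).\]
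Taking $\eta=\beta+1$ and $D$ the root then gives the reduction. For $\eta=0$, let $\varphi(x)$ list the $G_D$-invariant members of $\mathcal B$ that contain $x$.

For the inductive step, suppose first that $F$ is obtained from $D$ by adjoining the children of one node. The action on these children identifies $G_D/G_F$ with $\Gamma$. Choose representatives $g_\delta\in G_D$ for $\delta\in\Gamma$, with $g_1=1$. If $\psi$ is a Borel map sending $G_F$-orbits into classes of a relation $R$, define
\[\psi^*(x)(\delta)=\psi(g_\delta^{-1}x).\]
For $g\in g_\gamma G_F$ we have $\psi^*(gx)(\delta)\mathrel{R}\psi^*(x)(\gamma^{-1}\delta)$, so $\psi^*$ sends $G_D$-orbits into $R^{[\Gamma]}$-classes. Conversely, if $\psi^*(x)$ and $\psi^*(y)$ are equivalent, then $\psi(x)\mathrel{R}\psi(gy)$ for some $g\in G_D$. By iterating, we obtain for every $F\supseteq D$ a map $\psi^*$ with the same two properties, with a finite iterate of the jump of $R$ in place of $R^{[\Gamma]}$.

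Apply this to $\psi=\varphi_{\zeta,F}$ for each $\zeta<\eta$ and $F\supseteq D$. If $\psi^*(x)$ and $\psi^*(y)$ are equivalent, then $\id_F\in P_\zeta(x,gy)$ for some $g\in G_D$. Thus $g^{-1}\restriction F\in P_\zeta(x,y)$ extends $\id_D$. By symmetry $\id_D$ also has an extension with range $F$. So we may take $\varphi_{\eta,D}$ to be the sequence of all these maps $\psi^*$, followed by the reduction from Lemma~\ref{lem:basic}(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
Assume that $E$ is Borel. We define increasing separating families $\mathcal B_\xi$ for $\xi<\omega_1$, and write $P^\xi_\eta(x)$ for $P_\eta(x,x)$ computed from $\mathcal B_\xi$. Let $\mathcal B_0$ be arbitrary. Let $\mathcal B_\xi$ consist of $\mathcal B_0$ together with all the sets
\[B^\zeta_\eta(k,F)=\{x:k\text{ extends over }F\text{ in }P^\zeta_\eta(x)\},\qquad\zeta<\xi,\quad\eta\leq\beta.\]
We have $gB^\zeta_\eta(k,F)=B^\zeta_\eta(gkg^{-1},gF)$, so this set is invariant under $G_{F\cup\ran k}$. Hence $\mathcal B_\xi$ is a separating family, and every member of $P^\xi_0(x)$ preserves $P^\zeta_\eta(x)$ for $\zeta<\xi$ and $\eta\leq\beta$.

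We claim that some $\mathcal B_\xi$ satisfies the hypothesis of Lemma~\ref{lem:scott}. Let $\mathcal W$ be the set of linear orders $\ell$ on subsets of $\omega$ for which there are a point $x$, a partial automorphism $f$, and chains $(Q^i_\eta)_{\eta\leq\beta}$ for $i\in\ell$, such that:
\begin{itemize}
\item $f$ does not extend to an element of $G_x$;
\item $f\in Q^i_\beta$ and $Q^i_0\subseteq P^0_0(x)$ for all $i$;
\item if $i<j$ and $\eta\leq\beta$, then $Q^j_\eta\subseteq Q^i_\eta$ and each member of $Q^j_0$ preserves $Q^i_\eta$.
\end{itemize}
Since $E$ is Borel, the map $x\mapsto G_x$ is Borel \cite[7.1.2]{becker-kechris}. So the first condition is Borel, and $\mathcal W$ is analytic.

If the claim fails, the systems $P^\xi_\eta(x)$ show that $\mathcal W$ contains well-orders of arbitrarily large countable type. By the boundedness theorem \cite[31.2]{kechris}, some $\ell\in\mathcal W$ has a descending sequence $i_0>i_1>\cdots$. Put $Q_\eta=\bigcup_nQ^{i_n}_\eta$. These unions are increasing, so $(Q_\eta)_{\eta\leq\beta}$ is a chain. A member of $Q_0^{i_n}$ preserves $Q_\eta^{i_m}$ for all $m>n$, and hence preserves $Q_\eta$. So the chain is coherent. As $\beta$ is a bound, $f$ extends to an element of $\Aut(Q_0)\leq\Aut(P^0_0(x))=G_x$, a contradiction.
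\end{proof}

\section{Groups whose jump is not proper}

Thin groups are torsion, and thinness passes to sections. It is also preserved by extensions. To see this, let $N\trianglelefteq K$ and let $A\leq K$ map onto $\Z_p^{<\omega}$. If the image of $A\cap N$ is infinite, then $\Z_p^{<\omega}$ is a section of $N$. If it is finite, then $\Z_p^{<\omega}$ is a section of $K/N$.

The hypothesis of Theorem~\ref{thm:improper} enters only through the next lemma.

\begin{lem}\label{lem:dense}
Suppose that $\Gamma$ is $p$-compact for all $p$, or is locally finite and thin. Then $\Gamma$ is torsion. Moreover, let $K$ be a topological group with a countable neighborhood basis of the identity consisting of subgroups, and let $U$ be their intersection. If $N$ is a dense normal subgroup of finite index in $K$ which embeds abstractly in some $\Gamma^m$, then $K=NU$.
\end{lem}

\begin{proof}
Suppose first that $\Gamma$ is $p$-compact for all $p$. If $\gamma$ had infinite order, the subgroups $\langle(1,\gamma^{3^k})\rangle$ of $\Z_2\times\Gamma$ would violate $2$-compactness. So $\Gamma$ is torsion.

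Let $C$ be a finite cyclic group, and let $L_k\leq C\times\Gamma^m$ be a descending sequence of subgroups which project onto $C$. We claim that $\bigcap_kL_k$ projects onto $C$. Suppose that this fails for $m=1$. Choose a surjection $C\to\Z_p$ which kills the projection of $\bigcap_kL_k$. The induced map $C\times\Gamma\to\Z_p\times\Gamma$ has finite fibers, so it commutes with descending intersections, and $p$-compactness is violated. For $m>1$, the case $m=1$ gives an element $(c,\gamma)$, with $c$ generating $C$, that lies in the projection of every $L_k$ to $C\times\Gamma$. It generates a finite cyclic group $C'$, and we apply induction to the groups $L_k\cap(C'\times\Gamma^{m-1})$.

Now let $g\in K$. As $g$ has finite order, there is a descending neighborhood basis of subgroups $U_k$ normalized by $g$. The sets
\[L_k=\{(c,n)\in\langle g\rangle\times N:n\in cU_k\}\]
are subgroups, and they project onto $\langle g\rangle$ because $N$ is dense. By the claim, $N$ meets $gU$, as required.

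Suppose next that $\Gamma$ is locally finite and thin. Then $K/U$ is locally finite, thin and Hausdorff. We claim that for each prime $p$, some open subgroup of $K/U$ has no element of order $p$. Suppose otherwise, and let $A$ be a finite elementary abelian $p$-subgroup. Choose an open subgroup $V$ normalized by $A$ with $V\cap A=1$, and an element $v\in V$ of order $p$. Let $S\geq A$ be a Sylow $p$-subgroup of the finite group $\langle A,v\rangle$. Then $S\cap V$ is a nontrivial normal subgroup of $S$, so it contains an element $z$ of order $p$ that is central in $S$. Thus $A$ can be enlarged to $A\times\langle z\rangle$. Repeating this produces a copy of $\Z_p^{<\omega}$, contrary to thinness.

Consequently some open subgroup of $K/U$ consists of elements of order prime to $[K:N]$. It is contained in $NU/U$, which is therefore open as well as dense. So $NU=K$.
\end{proof}

\begin{thm}\label{thm:two}
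Under the hypothesis of Lemma~\ref{lem:dense}, the ordinal $2$ is a bound for $\Gamma$.
\end{thm}

\begin{proof}
Let $Q_0,Q_1,Q_2$ be a coherent chain and write $Q=Q_1$. Since $Q_2\subseteq Q'$, it suffices to extend each $f\in Q'$ to an element of $\Aut(Q)$.

Suppose first that $f$ maps its domain $D$ onto itself. Such a map has finite order, since it permutes the finitely many non-terminal nodes of $D$ and $\Gamma$ is torsion. Let $t$ be a terminal node of $D$, with $f$-orbit $t_1,\dots,t_m$. Let $D_1$ consist of $D$ and the children of the $t_i$. We will extend $f$ to a member of $Q'$ mapping $D_1$ onto itself. Repeating this step so as to exhaust $T_\Gamma$ then gives an element of $\Aut(Q)$.

Let $K$ be the group of those $k\in Q$ which map $D_1$ onto itself and satisfy $k\restriction D\in\langle f\rangle$. Let $N$ be the kernel of restriction to $D$. It has finite index and embeds in $\Gamma^m$, so $K$ is torsion. For $F\supseteq D_1$ put
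\[K_F=\{k\in K:k\text{ extends over }F\text{ in }Q\}.\]
These sets decrease as $F$ grows. Since $Q\subseteq Q_0'$, each $g\in K$ has an extension $\hat g\in Q_0$ with domain $F$. Since $\hat g$ preserves $Q$,
\begin{equation}\label{eq:conj}
gK_Fg^{-1}=K_{\hat g(F)}.
\end{equation}
If $g,k\in K_F$, we may take $\hat g\in Q$. By \eqref{eq:conj}, $gkg^{-1}$ has an extension in $Q$ with domain $\hat g(F)$, and its composition with $\hat g$ extends $gk$ over $F$. So $K_F$ is closed under products, and it is a subgroup because $K$ is torsion. By \eqref{eq:conj} again, the $K_F$ form a neighborhood basis of the identity for a group topology on $K$.

As $f\in Q'$, it extends over each $F\supseteq D_1$ in $Q$. The extension permutes the $t_i$, so its restriction to $D_1$ lies in $K_F$. Thus $NK_F=K$ for all $F$, that is, $N$ is dense. By Lemma~\ref{lem:dense}, some $k\in\bigcap_FK_F$ restricts to $f$. Both $k$ and $k^{-1}$ extend over every $F\supseteq D_1$ in $Q$, so $k\in Q'$, as desired.

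For arbitrary $f\in Q'$ we use induction on the number of steps in the construction of $D=\dom f$. Let $D$ be obtained from $D^-$ in one step, and let $g\in\Aut(Q)$ extend $f\restriction D^-$. Then $g^{-1}f\in Q'$ is the identity on $D^-$, so it maps $D$ onto itself. By the first case it extends to some $h\in\Aut(Q)$, and $gh$ extends $f$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:thin} and~\ref{thm:improper}]
Theorems~\ref{thm:bound} and~\ref{thm:two} give the reductions in Theorem~\ref{thm:improper}. By Lemma~\ref{lem:basic}(a) they apply to $J_{\omega\cdot3+1}$, so $J_{\omega\cdot3}$ is a fixed point. In Theorem~\ref{thm:thin}, if $\Gamma$ is thin then it is torsion, hence locally finite, and Theorem~\ref{thm:improper} applies. If $\Gamma$ is not thin, its jump is proper by \cite{cc}.
\end{proof}

\begin{remark}
An improper jump does not imply $p$-compactness. Let $A$ be the direct sum of the groups $\Z_q$ over the odd primes $q$, and let $\Gamma=A\rtimes\langle\sigma\rangle$, where the involution $\sigma$ inverts $A$. This group is locally finite and thin, so its jump is not proper. Let $a_k$ be the product of fixed generators of the first $k$ summands, and let $A_k$ be the sum of the remaining summands. The subgroups $A_k\cup A_ka_k\sigma$ descend to the trivial group, and each maps onto $\Gamma/A\cong\Z_2$. The graphs of these maps show that $\Gamma$ is not $2$-compact.
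\end{remark}

We do not claim that the ordinal $\omega\cdot3$ is optimal.

\begin{question}
For $\Gamma=\bigoplus_p\Z_p$, what is the least $\alpha$ with $J_{\alpha+1}\leq_BJ_\alpha$?
\end{question}

\section{Properness of the $\Gamma$-jump and Borel rank}

Let $H$ be a closed subgroup of $G$. A \emph{weak topology} on $H$ is a group topology $\tau$, coarser than the Polish one, with a countable neighborhood basis of the identity consisting of subgroups. By letting $H$ act on the cosets of these subgroups, we see that $\tau$ is the pullback of the topology of $S_\infty$ under a continuous homomorphism $\pi\colon H\to S_\infty$. The kernel of $\pi$ is the $\tau$-closure of the identity. When no topology is named we mean the Polish one.

\begin{defn}
Let $\tau_0=\tau$, and write $\cl_\xi$ for closure in $\tau_\xi$. For $\xi>0$, let $\tau_\xi$ be the group topology in which the subgroups $\cl_\eta(V)$, for $\eta<\xi$ and $V$ an open subgroup of $H$, form a neighborhood basis of the identity.
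\end{defn}

The topologies $\tau_\xi$ increase with $\xi$. They are a version of the canonical approximations to a Polishable subgroup, introduced by Solecki \cite{solecki-topologies} and related to Borel rank by Farah--Solecki \cite{farah-solecki} and Lupini \cite{lupini}. We need one direction of that relationship, and include the proof.

\begin{lem}\label{lem:vaught}
If $U\leq H$ is an open subgroup and $\pi(U)$ is $\bPi^0_{1+\alpha}$, then $U\ker\pi$ is $\tau_\alpha$-closed.
\end{lem}

\begin{proof}
For a Borel set $A\subseteq S_\infty$ and an open subgroup $V$, let $A^{*V}$ be the set of $h\in H$ such that $\pi(vh)\in A$ for comeagerly many $v\in V$. Since $\pi(U)^{*U}=U\ker\pi$, it suffices to show that $A^{*V}$ is $\tau_\xi$-closed whenever $A$ is $\bPi^0_{1+\xi}$. For $\xi=0$ we have $A^{*V}=\bigcap_{v\in V}v^{-1}\pi^{-1}(A)$.

For $\xi>0$, write the complement of $A$ as $\bigcup_nA_n$, where $A_n$ is $\bPi^0_{1+\xi_n}$ and $\xi_n<\xi$. The complement of $A^{*V}$ is the union of the sets $v^{-1}A_n^{*W}$, for $n\in\omega$, $v\in V$, and open subgroups $W\leq V$. By induction $A_n^{*W}$ is $\tau_{\xi_n}$-closed. It is invariant under left multiplication by $W$, and hence by $\cl_{\xi_n}(W)$. So it is $\tau_\xi$-open.
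\end{proof}

\begin{prop}\label{prop:rank-bound}
Suppose that every image of a closed subgroup of $G$ under a continuous homomorphism into $S_\infty$ is $\bPi^0_{1+\alpha}$. Then $\Gamma$ has a bound.
\end{prop}

\begin{proof}
Call a system $Q$ \emph{settled} if $Q^{(1+\alpha)}=Q^{(1+\alpha+1)}$. This is a Borel property. We first show that if $i_0>i_1>\cdots$ are indices in a coherent chain, then $Q=Q_{i_0}$ is settled.

The system $Q_\infty=\bigcup_nQ_{i_n}$ satisfies $Q_\infty\subseteq Q_\infty'$. So each member of $Q$ extends to an element of the closed subgroup $H=\Aut(Q_\infty)$. By coherence $hQh^{-1}=Q$ for all $h\in H$. Put $H_D=H\cap G_D$ and
\[V_D=\{h\in H:h\restriction D\in Q\}.\]
The identities
\[gh\restriction D=\bigl(g(h\restriction D)g^{-1}\bigr)\circ(g\restriction D),\qquad g^{-1}\restriction D=g^{-1}(g\restriction D)^{-1}g\]
show that $V_D$ is a subgroup. It contains $H_D$, and $hV_Dh^{-1}=V_{h(D)}$ for $h\in H$. So the $V_D$ define a weak topology $\tau$ on $H$, and the corresponding homomorphism $\pi$ has kernel $\Aut(Q)$.

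We show by induction on $\xi$ that, for $h\in H$,
\[h\restriction D\in Q^{(1+\xi)}\;\Longrightarrow\;h\in\cl_\xi(H_D).\]
Let $F\supseteq D$. If $\xi=0$, then $h\restriction D$ extends over $F$ in $Q$. The extension is the restriction of some $v\in H$, and $v\in V_F\cap hH_D$. If $\eta<\xi$, then $h\restriction D$ extends over $F$ in $Q^{(1+\eta)}$, and by induction we obtain in the same way an element $v\in\cl_\eta(H_F)\cap hH_D$. Thus $hH_D$ meets every $\tau_\xi$-neighborhood of the identity, which means that $h\in\cl_\xi(H_D)$.

By hypothesis $\pi(H_D)$ is $\bPi^0_{1+\alpha}$, so Lemma~\ref{lem:vaught} gives $\cl_\alpha(H_D)\leq\Aut(Q)H_D$. Hence each member of $Q^{(1+\alpha)}$ extends to an element of $\Aut(Q)$, and $Q$ is settled.

It follows that the linear orders which index a coherent chain with no settled term form an analytic set of well-orders. Let $\delta<\omega_1$ exceed all their order types, and put $\beta=\delta+1+\alpha$. In any coherent chain $(Q_\eta)_{\eta\leq\beta}$, some $Q_i$ with $i<\delta$ is settled. By induction $Q_{i+\xi}\subseteq Q_i^{(\xi)}$, so $Q_\beta\subseteq Q_i^{(1+\alpha)}$. The latter system equals its derivative and is contained in $Q_0$. So its members extend to elements of $\Aut(Q_0)$.
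\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
If (b) fails, then (c) fails by Proposition~\ref{prop:rank-bound} and Theorem~\ref{thm:bound}. If (c) fails, then $J_{\alpha+1}\leq_BJ_\alpha$ for some $\alpha$ by Lemma~\ref{lem:basic}(a), so (a) fails.

Finally suppose that (a) fails. Let $E$ be a Borel fixed point on a Polish space, and choose $\alpha\geq2$ so that $E$ is $\bPi^0_\alpha$. Let $H\leq G$ be closed and let $\pi\colon H\to S_\infty$ be a continuous homomorphism. The image $\pi(H)$ is Borel, as it is an injective continuous image of $H/\ker\pi$. So the action $h\cdot y=\pi(h)y$ on $S_\infty$ has a Borel orbit equivalence relation. By part (c) of the theorem of Clemens and Coskey, and Lemma~\ref{lem:basic}(c), this relation has a Borel reduction $r$ to $E$. Let $C$ be a dense $G_\delta$ set on which $r$ is continuous. Then $g\in\pi(H)$ if and only if, for comeagerly many $y$,
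\[y\in C,\quad gy\in C,\quad\text{and}\quad r(y)\mathrel{E}r(gy).\]
The displayed condition is $\bPi^0_\alpha$ in $(g,y)$, and the quantifier ``for comeagerly many'' preserves $\bPi^0_\alpha$ \cite[22.22]{kechris}. So $\pi(H)$ is $\bPi^0_\alpha$, and (b) fails.
\end{proof}

The following construction adapts Solecki's construction of group trees of large rank \cite{solecki} to non-abelian groups.

\begin{proof}[Proof of Theorem~\ref{thm:proper}]
By induction on $\alpha<\omega_1$, we find for every $i$ a closed subgroup $H\leq\Gamma^\omega$, a weak topology $\tau$ on $H$, and a continuous surjective homomorphism $\phi$ from $H$ to the discrete group $S_i$, such that $\ker\phi$
\begin{itemize}
\item contains the $\tau$-closure of the identity, and
\item is $\tau_\xi$-dense for all $\xi<\alpha$.
\end{itemize}
This suffices. Indeed, $\ker\phi$ is then a proper open subgroup containing $\ker\pi$, so by Lemma~\ref{lem:vaught} its image under $\pi$ is not $\bPi^0_{1+\xi}$ for any $\xi<\alpha$. Now Theorem~\ref{thm:criterion} applies.

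For $\alpha=0$, take $H=L$ with the discrete topology and $\phi=q_i$. For $\alpha>0$, choose ordinals $\alpha_j<\alpha$, for $j\neq i$, so that each $\xi<\alpha$ satisfies $\xi\leq\alpha_j$ for all but finitely many $j$. Let $H_j,\tau^j,\phi_j$ be given by the inductive hypothesis for $j$ and $\alpha_j$. Define
\[H=\Bigl\{(l,(h_j))\in L\times\prod_{j\neq i}H_j:\phi_j(h_j)=q_j(l)\text{ for all }j\neq i\Bigr\},\qquad\phi(l,(h_j))=q_i(l).\]
Let $\sigma_\xi$ be the pullback of the product of the topologies $\tau^j_\xi$ under the projection $H\to\prod_{j\neq i}H_j$, and let $\tau=\sigma_0$.

If $(l,(h_j))$ is in the $\tau$-closure of the identity, then $q_j(l)=\phi_j(h_j)=1$ for all $j\neq i$. By (b) we get $q_i(l)=1$, which is the first requirement.

Next, $\ker\phi$ is $\sigma_\xi$-dense for every $\xi$. For given $(l,(h_j))$ and $n$, condition (a) provides $l'$ with $q_i(l')=1$ and $q_j(l')=q_j(l)$ for $j<n$, $j\neq i$. We can complete $l'$ and these finitely many $h_j$ to an element of $\ker\phi$.

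It remains to show, by induction on $\xi<\alpha$, that $\tau_\xi\subseteq\sigma_\xi$. This holds for $\xi=0$. Let $\eta<\xi$ and let $V\leq H$ be open. Then $V$ contains a subgroup $\{1\}\times\prod_jV_j$, where each $V_j\leq\ker\phi_j$ is open and $V_j=\ker\phi_j$ for almost all $j$. Since $\tau_\eta\subseteq\sigma_\eta$, the group $\cl_\eta(V)$ contains every element of $H$ such that each $h_j$ lies in the $\tau^j_\eta$-closure of $V_j$. These closures are $\tau^j_\xi$-open. Almost all of them equal $H_j$, because $\eta<\alpha_j$ for almost all $j$. So $\cl_\eta(V)$ is $\sigma_\xi$-open.
\end{proof}

\section{A thin group with a proper jump}

We construct the group of Theorem~\ref{thm:monster} as a limit of hyperbolic groups. The method is that of Olshanskii's Tarski monsters \cite{olshanskii}. The idea of making every large subgroup open, while retaining many quotients, follows the residually finite monsters of Ershov and Jaikin-Zapirain \cite{ershov-jaikin}.

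Let $\mathcal H$ be the class of non-cyclic hyperbolic groups in which every virtually cyclic subgroup is cyclic. Let $\Lambda\in\mathcal H$. Then $\Lambda$ has no involution, since two involutions generate a virtually cyclic group, and a unique involution would be central. The normalizer of a nontrivial finite subgroup has no element of infinite order, so it is finite and cyclic. Abelian subgroups of $\Lambda$ are cyclic, and every other subgroup contains a non-abelian free group.

The next lemma is a relative form of Olshanskii's inductive step; see also \cite{coulon}. We derive the form we need from the following published results.

\begin{itemize}
\item \emph{Dehn filling} \cite{bowditch,osin,sun}. Let $\{H_i\}$ be a finite malnormal family of quasiconvex subgroups of a hyperbolic group $\Lambda^*$, and let $Z\subseteq\Lambda^*\smallsetminus\{1\}$ be finite. There is a finite set of nontrivial elements with the following property. Suppose that $N_i\trianglelefteq H_i$ avoid this set and each $H_i/N_i$ is hyperbolic, and let $R^*$ be the normal closure of $\bigcup_iN_i$. Then $R^*\cap Z=\emptyset$, $R^*\cap H_i=N_i$, and $\Lambda^*/R^*$ is hyperbolic. Moreover $R^*$ is the free product of the groups $uN_iu^{-1}$, where $u$ ranges over suitable representatives of the left cosets of $H_iR^*$.
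\item A finitely generated non-elementary subgroup of a hyperbolic group, which normalizes no nontrivial finite subgroup, contains free subgroups of every finite rank that are quasiconvex and malnormal in the whole group. Indeed, its random subgroups are such \cite{maher-sisto}.
\item A group with a free normal subgroup of prime index $p$ is a free product of a free group and groups $C_j\times F_j$, where $|C_j|=p$ and $F_j$ is free \cite{dyer-scott}.
\end{itemize}

\begin{lem}\label{lem:sc}
Let $\Lambda\in\mathcal H$, and let $M\trianglelefteq\Lambda$ be such that all elements of $\Lambda/M$ have finite odd order. Let $Z\subseteq\Lambda\smallsetminus\{1\}$ be finite, and let $g\in\Lambda$. Each of the following can be achieved by some $R\trianglelefteq\Lambda$ with $R\leq M$, $R\cap Z=\emptyset$ and $\Lambda/R\in\mathcal H$:
\begin{enumerate}
\item $g$ has finite order modulo $R$;
\item $g\in AR$, where $A$ is a given non-abelian subgroup with $g\in AM$.
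\end{enumerate}
\end{lem}

\begin{proof}
Add a nontrivial commutator to $Z$, so that the quotient will be non-cyclic.

For (a), assume that $g$ has infinite order. The maximal cyclic subgroup $H_1=\langle r\rangle$ containing $g$ is quasiconvex and malnormal. Apply Dehn filling to $\Lambda^*=\Lambda$ and $N_1=\langle r^n\rangle$, where $n$ is a large odd multiple of the order of $rM$.

For (b), write $g=at$ with $a\in A$ and $t\in M$. We may assume that $t\notin A$. The group $A\cap M$ is non-abelian, since $A$ contains a non-abelian free group and $\Lambda/M$ is torsion. So it contains a quasiconvex malnormal subgroup $W_1*W_2$, where each $W_i$ is free of rank two. In $\Lambda^*=\Lambda*\langle s\rangle\in\mathcal H$, consider
\[H_1=W_1*\langle s\rangle,\qquad H_2=W_2*\langle st\rangle.\]
Each is quasiconvex and malnormal. In a cyclically reduced element of $H_1$, the $\Lambda$-syllables between consecutive letters $s^{\pm1}$ lie in $W_1$. For $H_2$ they lie in $tW_2$ or $W_2t^{-1}$, or are nontrivial elements of $W_2$ or $tW_2t^{-1}$. None of these is in $W_1$, because $t\notin A$ and $W_1$ meets each conjugate of $W_2$ trivially. So $\{H_1,H_2\}$ is a malnormal family.

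Let $N_1$ and $N_2$ be the kernels of retractions $H_i\to W_i$ with $s\mapsto w_1$ and $st\mapsto w_2$. Non-abelian free groups satisfy no nontrivial mixed identity, so we can choose $w_i\in W_i$ to make $N_i$ avoid any given finite set of nontrivial elements. Apply Dehn filling. Then $\Lambda^*/R^*=\Lambda/R$, where $R$ is the normal closure of $w_1tw_2^{-1}\in M$. Thus $g\in AR$.

In both cases $\bar\Lambda=\Lambda^*/R^*$ is hyperbolic, and it remains to examine its virtually cyclic subgroups. The group $R^*$ is free, and its abelianization is the sum of the modules induced from the $H_i/N_i$-modules $N_i^{\mathrm{ab}}$. In (a) this is $\Z[\bar\Lambda/\langle r\rangle]$. In (b) it is a free module, since $N_i$ is the normal closure in $H_i$ of a basis element. In either case it is a permutation module $\Z[\Omega]$ whose point stabilizers are cyclic of odd order.

We claim that the normalizer of any $C\leq\bar\Lambda$ of prime order $p$ is cyclic of odd order. Decompose the preimage $\tilde C\leq\Lambda^*$ as in \cite{dyer-scott}.

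Suppose that there are no factors $C_j\times F_j$. Then $\tilde C$ is free, so $\Z[\Omega]$ is a relation module for $C$, and the Tate cohomology group $\hat H^0(C,\Z[\Omega])$ is isomorphic to $\hat H^{-2}(C,\Z)=\Z_p$. This means that $C$ has exactly one fixed point in $\Omega$. The normalizer of $C$ fixes that point too, which proves the claim in this case.

Otherwise, note that $H^1(C,\Z[\Omega])=0$, so the complements $C_j$ are conjugate modulo $[R^*,R^*]$. But distinct $C_j$ have distinct images in the abelianization of $\tilde C$. So there is only one $C_j$, and every subgroup of order $p$ in $\tilde C$ is conjugate to it under $R^*$. The normalizer of $C$ is therefore the image of the normalizer of $C_j$ in $\Lambda^*$, which is cyclic of odd order. This proves the claim.

By the claim, a finite subgroup of $\bar\Lambda$ has cyclic Sylow subgroups with cyclic normalizers. By Burnside's normal complement theorem it is nilpotent, and hence cyclic. An infinite virtually cyclic subgroup has no involution and no nontrivial finite normal subgroup, so it too is cyclic.
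\end{proof}

\begin{lem}[Olshanskii]\label{lem:tarski}
Let $\Lambda\in\mathcal H$ and let $Z\subseteq\Lambda\smallsetminus\{1\}$ be finite. Then $\Lambda$ has a thin quotient $S$ without involutions, in which the elements of $Z$ remain nontrivial, and which is generated by any two non-commuting elements.
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:sc} repeatedly, with $M$ the whole group. Give each element finite order. For each triple $a,b,g$, put $g$ into $\langle a,b\rangle$ unless $a$ and $b$ already commute. In the limit $S$, all orders are odd. Commuting elements commute at some finite stage, so they generate a cyclic group. Every subgroup of $S$ is thus locally cyclic or two-generated, and $S$ is thin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:monster}]
Let $\Phi$ be the free group of rank two. Enumerate its elements as $g_1,g_2,\dots$ and its two-generated subgroups as $A_1=\Phi,A_2,\dots$. We construct normal subgroups $1=R_0\leq R_1\leq\cdots$ and $N_1,N_2,\dots$ of $\Phi$. Write $M_0=\Phi$ and $M_n=N_1\cap\dots\cap N_n$. We require that $\Phi/R_n\in\mathcal H$, that $R_n\leq M_n$, and that $S_n=\Phi/N_n$ is thin and has no involution. We also require, for $i,k\leq n$:
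\begin{enumerate}
\item if $g_k\notin R_{n-1}$, then $g_k\notin N_n$;
\item if $A_i$ is non-abelian modulo $R_{n-1}$, then $(A_i\cap M_{n-1})N_n=\Phi$;
\item $g_n$ has finite order modulo $R_n$;
\item if $A_i$ is non-abelian modulo $R_n$ and $g_k\in A_iM_n$, then $g_k\in A_iR_n$.
\end{enumerate}
At stage $n$ the group $\Phi/M_{n-1}$ is torsion. So for each $A_i$ as in (b), the group $A_i\cap M_{n-1}$ contains two elements which do not commute modulo $R_{n-1}$. Apply Lemma~\ref{lem:tarski} to $\Phi/R_{n-1}$, keeping these commutators and the $g_k$ in (a) nontrivial. This gives $N_n\geq R_{n-1}$ satisfying (a) and (b), with $S_n$ non-abelian. All elements of $\Phi/M_n$ have finite odd order, so finitely many applications of Lemma~\ref{lem:sc} give $R_n\leq M_n$ satisfying (c) and (d).

Let $R=\bigcup_nR_n$ and $\Gamma=\Phi/R$. By (b) for $A_1$, the group $\Gamma$ maps onto $S_1\times\dots\times S_n$ for each $n$. By (a), each nontrivial element of $\Gamma$ is nontrivial in almost every $S_n$. So the $\Gamma$-jump is proper by Theorem~\ref{thm:proper}.

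We check that $\Gamma$ is thin. It is torsion by (c), and its abelian subgroups are locally cyclic, as in Lemma~\ref{lem:tarski}. Suppose that a non-abelian subgroup $B$ maps onto $\Z_p^{<\omega}$. Then $B$ contains a non-abelian group $A_iR/R$. By (b) we have $M_{n-1}\subseteq A_iM_n$ for all $n\geq i$, and hence $M_{i-1}\subseteq A_iM_n$ for all $n$. By (d) it follows that $M_{i-1}\leq A_iR$. The image of $A_iR/R$ in $\Z_p^{<\omega}$ is finite, so $\Z_p^{<\omega}$ is a section of $\Phi/M_{i-1}$. This is impossible, as $\Phi/M_{i-1}$ is a finite product of thin groups.
\end{proof}

\begin{question}
Can condition (b) of Theorem~\ref{thm:criterion} always be witnessed by closed subgroups of $\Gamma^\omega$?
\end{question}

\section{Isomorphism of $\Gamma$-trees}

By \cite[\S5]{cc}, the relation $\cong^\Gamma$ is Borel bireducible with isomorphism of \emph{labelled trees}, that is, with the orbit equivalence relation of $G$ on the functions $x\colon T_\Gamma\to\R$. We work with the latter. For $\delta\in\Gamma$, write $x_\delta$ for the labelled tree $t\mapsto x(\delta^\frown t)$.

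\begin{proof}[Proof of Theorem~\ref{thm:trees}]
Suppose that $\Gamma$ satisfies the descending chain condition. Let $x\approx_0y$ mean that the roots have the same label. Let $x\approx_{n+1}y$ mean that $x\approx_0y$ and that the set
\[C_n(x,y)=\{\gamma:(\forall\delta)\;x_\delta\approx_ny_{\gamma\delta}\}\]
is nonempty. These are decreasing Borel equivalence relations, and their intersection $\approx$ contains isomorphism. If $x\approx y$, then the $C_n(x,y)$ are a descending sequence of cosets of the subgroups $C_n(y,y)$, so the sequence stabilizes. Thus some $\gamma$ satisfies $x_\delta\approx y_{\gamma\delta}$ for all $\delta$. Repeating this level by level produces an isomorphism. So isomorphism equals $\approx$, and is Borel.

Conversely, let $\Gamma_0>\Gamma_1>\cdots$ be a strictly descending sequence of subgroups. There are uncountably many descending sequences of left cosets $C_n$ of the $\Gamma_n$, and $\Gamma$ is countable. So we may fix one with $\bigcap_nC_n=\emptyset$.

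Enumerate $\Gamma=\{\gamma_n:n\in\omega\}$. Given labelled trees $z_n$, let $\langle z_n\rangle_n$ be the labelled tree whose root has label $0$, whose node $\gamma_n$ has label $n$, and in which every child of $\gamma_n$ is the root of a copy of $z_n$. Two such trees are isomorphic exactly when their terms are isomorphic for each $n$.

We assign labelled trees $x^S,y^S$ to each tree $S\subseteq\omega^{<\omega}$. If $S$ is empty, they are the constant labellings $0$ and $1$. Otherwise let
\[S_n=\{u:i^\frown u\in S\text{ for some }i\leq n\}.\]
Give the root of $x^S$ the label $0$, and let $x^S_\delta=\langle z_n\rangle_n$, where $z_n=x^{S_n}$ if $\delta\in\Gamma_n$ and $z_n=y^{S_n}$ otherwise. Define $y^S$ in the same way with $C_n$ in place of $\Gamma_n$. Each label is determined after finitely many steps of this recursion, so $S\mapsto(x^S,y^S)$ is well defined and Borel.

If $S$ is well-founded, then $x^S\not\cong y^S$, by induction on rank. This is clear for empty $S$. Otherwise each $S_n$ is empty or has smaller rank, so $x^{S_n}\not\cong y^{S_n}$. An isomorphism would then shift the first level by some $\gamma$ with $\gamma\Gamma_n=C_n$ for all $n$, which is impossible.

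If $S$ is ill-founded, then there is $m$ such that $S_n$ is ill-founded for all $n\geq m$. Shift the first level by an element of $C_m$, and match the next two levels without shifting. The labels agree so far. Each matched pair of subtrees on the third level is either a pair of equal trees, or the pair $x^{S_n},y^{S_n}$ in some order, with $n>m$. Repeating the procedure on these pairs builds an isomorphism.

Thus $x^S\cong y^S$ if and only if $S$ is ill-founded, and isomorphism is not Borel.
\end{proof}

\end{document}
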